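\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ep}{\hfill $\square$\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Exponentially many Hamilton cycles in fullerenes and other cubic polyhedra with small faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kardo\v s proved that every 3-connected planar cubic graph with faces of size at most 6 has a Hamilton cycle. We show that such a graph has exponentially many Hamilton cycles, apart from one graph of each order, which has exactly three. In particular, all fullerene graphs have exponentially many Hamilton cycles. This answers a question of Kardo\v s and Mockov\v ciakov\'a.
\end{abstract}

\section{Introduction}

A cubic polyhedral (3-connected planar) graph need not be Hamiltonian, as Tutte \cite{Tu} showed in 1946. Barnette and Goodey suggested that it must be if no face is larger than a hexagon. Goodey \cite{G1,G2} settled the cases of face sizes $\{4,6\}$ and $\{3,6\}$, and Kardo\v s \cite{K} proved the whole statement with the help of a computer. Shao and Wu \cite{SW} extended it to 2-connected graphs. Barnette's other conjecture, on bipartite graphs, was recently proved in \cite{OAI}; see also \cite{Li}.

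Much less is known about the number of Hamilton cycles. By Smith's theorem \cite{Tu} there are at least three. Fullerene graphs, whose faces are pentagons and hexagons, have exponentially many perfect matchings \cite{KKMS}, but exponentially many Hamilton cycles have been found only in special families, such as the $(5,0)$-nanotubes \cite{KuM,PR}. Building on work of Maru\v si\v c \cite{M}, Kardo\v s and Mockov\v ciakov\'a \cite{KM} found $2^k$ Hamilton cycles in each leapfrog fullerene graph on $12k-6$ vertices. They asked whether an exponential bound holds for all fullerene graphs.

They also observed that it cannot hold for all graphs with faces of size at most 6, because truncating a vertex does not change the number of Hamilton cycles. Let $P_N^3$ be the graph on $\{1,\dots,N\}$ in which $i$ and $j$ are adjacent when $1\le|i-j|\le3$. It is a triangulation with degrees at most 6. Its dual $H_n$, where $n=2N-4$, arises from $K_4$ by truncations and has exactly three Hamilton cycles. We show that there is no other obstruction.

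\begin{theorem}\label{th:main}
There is a constant $c>0$ such that every 3-connected planar cubic graph on $n$ vertices with faces of size at most 6, other than $H_n$, has at least $2^{cn}$ Hamilton cycles.
\end{theorem}

Since $H_n$ has a triangle, the theorem applies to every fullerene graph.

In Section \ref{sec:pre} we reduce Theorem \ref{th:main} to Theorem \ref{th:red}, and then to Theorems \ref{th:wide} and \ref{th:tube}, which ask for a single Hamilton cycle with many resonant hexagons. Section \ref{sec:merge} contains the main tool, a procedure that merges the cycles of a 2-factor. Sections \ref{sec:wide} and \ref{sec:tube} construct the 2-factors to which it is applied. Merging cycles at resonant hexagons goes back to \cite{M,K}, and a related strategy was used for solid grid graphs in \cite{UL}. Unlike in \cite{M,K}, we also use hexagons to \emph{move} cycles, which avoids any enumeration of clusters of small faces. Kardo\v s's theorem is applied only to graphs of bounded order.

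\section{Preliminaries}\label{sec:pre}

Let $G$ be a cubic polyhedral graph with faces of size at most 6. We work in the dual triangulation $T$, which has $N=n/2+2$ vertices, and we identify the edges of $G$ and $T$. The \emph{curvature} of a vertex is $\kappa(v)=6-\deg v$, and $v$ is \emph{small} if $\kappa(v)>0$. The curvatures add up to 12. The \emph{sides} of a cycle of $T$ are the two open discs it bounds, or the sets of vertices in them.

\subsection{First reduction}

\begin{theorem}\label{th:red}
There is $c>0$ such that if $T$ has minimum degree at least 4 and $N$ is large enough, then $G$ has at least $2^{cN}$ Hamilton cycles.
\end{theorem}

\begin{lemma}\label{l:helix}
If $T$ contains $P_9^3$, then $T=P_N^3$.
\end{lemma}

Proof. Take $P_k^3\subseteq T$ with $k$ maximal. Each of its faces, except the two end triangles, contains a vertex of degree 6 in $P_k^3$ and is therefore a face of $T$. Suppose that the end triangle $123$ is not a face. As the vertex 3 has degree 5 in $P_k^3$, it has exactly one neighbor inside. This neighbor is adjacent to 1 and 2, contrary to maximality. The other end is symmetric. \ep

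\begin{lemma}
Theorem \ref{th:red} implies Theorem \ref{th:main}.
\end{lemma}

Proof. Let $T\ne P_N^3$. Delete vertices of degree 3 one at a time, until the remaining triangulation $T_0$ is $K_4$ or has minimum degree at least 4. This preserves the number of Hamilton cycles of the dual. We claim that boundedly many vertices are deleted.

Reverse the process, and call $u$ a child of $v$ if $u$ is inserted into a face created by the insertion of $v$. A vertex has at most three children. At most four inserted vertices have no parent, since each adds 3 to the degree sum of $V(T_0)$. Consider a chain $u_1,\dots,u_k$ of successive children, with $u_i$ inserted into a triangle $\Delta_i$. Then $\Delta_{i+1}$ arises from $\Delta_i$ by replacing one vertex with $u_i$. By the degree bound no vertex lies in four of these triangles, so $\Delta_i=u_{i-3}u_{i-2}u_{i-1}$ for $i\ge4$. Lemma \ref{l:helix} gives $k\le8$, and the claim follows.

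For large $N$ we can thus apply Theorem \ref{th:red} to $T_0$. The finitely many remaining graphs have at least three Hamilton cycles by \cite{K} and Smith's theorem, so they are covered by decreasing $c$. \ep

From now on all degrees in $T$ are 4, 5 or 6, and $N$ is large.

\subsection{Colorings and flips}

A \emph{coloring} assigns black or white to each vertex of $T$ so that no face is monochromatic. Its monochromatic edges form a perfect matching of $G$, and the other edges form a 2-factor. Every perfect matching comes from exactly two colorings.

Let $\beta_1,\beta_2$ be the cyclomatic numbers of the black and white induced subgraphs, let $c_1,c_2$ be their numbers of components, and put $\beta=\beta_1+\beta_2$. Each face of the black subgraph contains exactly one white component, and vice versa. Hence
\begin{equation}\label{eq:dual}
\beta_1=c_2-1,\qquad \beta_2=c_1-1,
\end{equation}
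and two components of one color are always separated by a cycle of the other. The 2-factor has $\beta+1$ cycles. We call the coloring \emph{Hamiltonian} if $\beta=0$, that is, if it has no monochromatic cycle.

The next lemma is Grinberg's identity modulo 4; a similar formula is used in \cite{K}.

\begin{lemma}\label{l:par}
The total curvature of the black vertices is congruent to $2(\beta+N+1)$ modulo 4.
\end{lemma}

Proof. There are $2N-4$ bichromatic edges, so the sum of $\deg v-2$ over the black vertices is $2(\beta_1-c_1)+2N-4$. Now use \eqref{eq:dual} and $\deg v-2\equiv-\kappa(v)\pmod 4$. \ep

Two monochromatic edges cannot be consecutive around a vertex. So a vertex is incident with at most three of them, and if there are three, then it has degree 6 and the colors of its neighbors alternate. Such a vertex is \emph{resonant}. To \emph{flip} it is to change its color; the result is again a coloring.

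Suppose that a resonant vertex lies, with its three monochromatic edges, in a 2-connected monochromatic subgraph. By \eqref{eq:dual}, flipping it creates no monochromatic cycle and decreases $\beta$ by 2. We call such a flip \emph{reducing}.

The exchange of two vertices in the next proof appears in a special case in \cite{KM}.

\begin{lemma}\label{l:count}
If some Hamiltonian coloring $\chi$ has $m$ resonant vertices, then $G$ has at least $2^{m/32-2}$ Hamilton cycles.
\end{lemma}

Proof. Let $v$ be a resonant vertex of any Hamiltonian coloring, say a white one. After flipping $v$, the black cycles form a theta graph whose vertices of degree 3 are $v$ and one more vertex $v'$, the \emph{partner} of $v$. Flipping $v'$ gives a new Hamiltonian coloring, in which $v$ is the partner of $v'$.

If $v$ is not adjacent to $v'$, then $v$ has neighbors in all three branches of the black tree at $v'$. Two such vertices $v$ would yield a $K_{3,3}$ minor. So a vertex is the partner of at most seven vertices.

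Let $\mathcal H_j$ be the set of Hamiltonian colorings that differ from $\chi$ at exactly $2j$ vertices. A member of $\mathcal H_j$ has at least $m-14j-14j$ resonant vertices $v$ such that neither $v$ nor $v'$ is among these $2j$ vertices. Each of them leads to a member of $\mathcal H_{j+1}$. A member of $\mathcal H_{j+1}$ is reached at most $2j+2$ times, since $v'$ determines the reverse exchange. Therefore $(2j+2)|\mathcal H_{j+1}|\ge(m-28j)|\mathcal H_j|$, and $|\mathcal H_{j+1}|\ge2|\mathcal H_j|$ as long as $j+1\le m/32$. \ep

\subsection{Heights and matchings}

Let $\Lambda$ be the triangular lattice generated by unit vectors $a,b$ at an angle of $60^\circ$, and put $e=b-a$. Direct its edges along $a$, $-b$ and $e$, so that every face is a directed triangle. A real function on a part of $\Lambda$ is \emph{feasible} if it increases by at most 1 along each directed edge. Maxima and minima of feasible functions are feasible.

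Following Thurston \cite{Th}, a coloring of a simply connected part of $\Lambda$ has a \emph{height function} $h$. It changes by $+1$ along bichromatic directed edges and by $-2$ along monochromatic ones, and its parity is the color. Conversely, every feasible integer function whose increments are all congruent to 1 modulo 3 is a height function. A flip changes $h$ by $\pm3$ at one vertex. A directed walk along bichromatic edges is \emph{ascending}. It can be extended unless its last vertex is resonant.

We use two results on perfect matchings.
\begin{itemize}
\item Edmonds \cite{E}: a nonnegative edge weighting is a convex combination of perfect matchings if the weights at each vertex add up to 1 and the edges leaving any odd set of vertices have total weight at least 1. In particular, this holds for the constant weighting $1/3$ of $G$.
\item Lov\'asz \cite{Lo}: in a connected planar graph in which every edge lies in a perfect matching, every integer vector in the linear span of the perfect matchings is an integer combination of them. (This is the matching lattice theorem; a planar graph has no Petersen brick.)
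\end{itemize}

\subsection{Nanotubes and wide triangulations}

Let $p,q\ge0$ and $w=pa+qb$. In the cylinder $\Lambda/\mathbb Zw$, let $R_0$ be the cycle made of $p$ steps $a$ followed by $q$ steps $b$. The cycles $R_j=R_0+je$ are the \emph{rings}, ordered from left to right. A \emph{stretch} is the part of the cylinder spanned by consecutive rings. We call $T$ a \emph{$(p,q)$-nanotube} if it consists of a stretch $R_0,\dots,R_k$ and two discs, the \emph{caps}, each having curvature 6 in its interior.

We call $T$ \emph{$K$-wide} if every cycle of length $\ell\le K$ has a side with at most $25\ell^2$ vertices.

Regard the faces of $T$ as unit equilateral triangles. The resulting surface is flat except at the small vertices. Alexandrov's isoperimetric inequality \cite[\S2.2]{BZ} says that a disc of perimeter $\ell$, area $A$ and positive curvature $\omega<2\pi$ satisfies $\ell^2\ge2(2\pi-\omega)A$. In our units:
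\begin{equation}\label{eq:iso}
\text{if the interior of a disc has curvature at most 5, then } A\le \frac{3\ell^2}{2\pi}.
\end{equation}

\begin{lemma}\label{l:dich}
Fix $K$ and let $N$ be large. If $T$ is $K$-wide, then $\diam T\le4N/K$. Otherwise $T$ is a $(p,q)$-nanotube with $p+q\le K$, and the size of its caps is bounded in terms of $K$.
\end{lemma}

Proof. Suppose that two vertices are at distance more than $4N/K$. One of the distance layers in the middle third between them has at most $K$ vertices. It contains a cycle separating the two vertices, and both sides of this cycle have more than $25K^2$ vertices. So $T$ is not $K$-wide.

Now let $C$ be a cycle of length $\ell\le K$ with more than $25\ell^2$ vertices on each side. By \eqref{eq:iso}, each side has curvature exactly 6. No small vertex is within distance $2\ell$ of $C$: slitting its side along a shortest path to it would give a disc of perimeter at most $5\ell$ violating \eqref{eq:iso}. By the Gauss--Bonnet formula, the holonomy of $C$ is a translation by a lattice vector $w$, which is a sum of $\ell$ unit vectors.

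Straighten $C$ within its flat neighborhood to a closed geodesic. This geodesic is simple, since it is homotopic to a simple curve and a flat disc cannot be bounded by one or two geodesic arcs. Its parallel translates fill a piece of the cylinder with period $w$, bounded at each end by a curve of length $|w|$ through a small vertex. By \eqref{eq:iso}, the rest of the surface has area $O(K^2)$. \ep

\subsection{Second reduction}

\begin{theorem}\label{th:wide}
There is $K$ such that every large $K$-wide $T$ has a Hamiltonian coloring with $\Omega(N)$ resonant vertices.
\end{theorem}

\begin{theorem}\label{th:tube}
Fix $p,q\ge1$ and two caps. Every large $(p,q)$-nanotube with these caps has a Hamiltonian coloring with $\Omega(N^{1/10})$ resonant vertices.
\end{theorem}

\begin{lemma}
Theorems \ref{th:wide} and \ref{th:tube} imply Theorem \ref{th:red}.
\end{lemma}

Proof. Lemma \ref{l:count} settles the $K$-wide case. By Lemma \ref{l:dich}, there remain finitely many families of nanotubes, in each of which only the length $k$ varies.

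Let $p,q\ge1$. We use a transfer matrix, as in \cite{PR}. The \emph{state} of a ring consists of its coloring and the record of which of its vertices are joined by monochromatic paths on or to the left of it. Up to bounded multiplicities from the caps, Hamiltonian colorings correspond to walks of length $k$ between prescribed sets of states in a fixed finite digraph. Call a state \emph{rich} if two different closed walks of the same length start there; we may take one length $d$ for all rich states. A strong component without rich states is a vertex or a cycle, so only polynomially many walks avoid the rich states. By Theorem \ref{th:tube} and Lemma \ref{l:count}, the number of walks is superpolynomial. Hence each residue class modulo $d$ contains the length of a walk through a rich state. Inserting closed walks there gives $2^{k/d-O(1)}$ walks of length $k$.

By symmetry, it remains to treat $q=0$. Shorten the tube to bounded size by removing $2m$ rings, identifying a ring $R$ with its translate by $m(b+e)$. The result has a Hamiltonian coloring by \cite{K}, in which $R$ splits into monochromatic runs. Cut along $R$ and insert two rings. Give $v+b+e$ the color of $v\in R$, and give the opposite color either to all $v+b$ or to all $v+e$. The two choices differ, since $R$ is not monochromatic. In both, each run is joined by exactly one monochromatic edge to the next ring, and the two steps join each run of $R$ to its own copy. So the coloring stays Hamiltonian. Repeating this $m$ times gives $2^m$ Hamiltonian colorings of $T$. \ep

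\section{Removing monochromatic cycles}\label{sec:merge}

If two monochromatic cycles meet, then a reducing flip is available. A coloring whose monochromatic cycles are pairwise disjoint is \emph{reduced}. In a reduced coloring these cycles are induced, and there are $\beta$ of them.

\subsection{Pushing a cycle}

Consider a reduced coloring and a monochromatic cycle $C$, say a black one. Let $x\in C$ be resonant, let $xu$ be its third black edge, and let $S$ be the side of $C$ containing $u$. Then $x$ has three neighbors $y,u,y'$ in $S$ and one neighbor on the other side. The edge $xu$ is a bridge of the black subgraph; let $B$ be the component containing $u$ after its removal. The white vertices $y,y'$ lie in the same face of the black subgraph, so they are joined by a white path $P\subseteq S$.

\begin{lemma}\label{l:push}
(a) If $P$ meets no white cycle, then flipping $x$ gives a reduced coloring with the same monochromatic cycles, except that $C$ is replaced by $C'=P+x$. The cycle $C'$ separates $B$ from $C-x$.

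(b) Otherwise, two flips destroy $C$ and the first white cycle met by $P$, and create no monochromatic cycle.
\end{lemma}

Proof. The fourth neighbor of $x$ off $C$ is separated from $y,y'$ by $C$. So the cycles created by flipping $x$ consist of $x$ and a white $y$--$y'$ path. In case (a) all edges of $P$ are bridges, so $P$ is the only such path. The separation is seen from the order of the edges at $x$.

In case (b), let $v$ be the first vertex of $P$ on a white cycle $E$. After flipping $x$, the vertex $v$ has degree 3 in the 2-connected white graph $E\cup(P+x)$, so its flip is reducing. The edges of $P$ before $v$ were bridges, so every new cycle passes through $v$ and is destroyed. \ep

In case (a) we say that $C$ is \emph{pushed} at $x$, and that the side of $C'$ containing $B$ is \emph{ahead}. Now $u$ is the only neighbor of $x$ ahead. Hence \emph{the next push in the same direction cannot be made at $x$.}

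Two monochromatic cycles of a reduced coloring form a \emph{tight pair} if no vertex lies between them. They then have opposite colors, and every vertex of either has a neighbor on the other.

\begin{lemma}\label{l:app}
Let $C,D$ be monochromatic cycles of a reduced coloring, not separated by a third one. Then one of the following holds.
\begin{enumerate}
\item[(i)] Two flips destroy $C$ and one monochromatic cycle on the side of $C$ containing $D$, and create none.
\item[(ii)] $C$ can be pushed at a vertex $x$ to a cycle separating $C-x$ from $D$.
\item[(iii)] $(C,D)$ is a tight pair.
\end{enumerate}
\end{lemma}

Proof. Let $C$ be black. Suppose that there is a black vertex $v$ which lies on $D$, or lies between $C$ and $D$ and is adjacent to $D$. Then $v$ is in the black component of $C$, because a white cycle separating $v$ from $C$ would also separate $D$ from $C$. So $v\in B$ for some resonant $x\in C$, and Lemma \ref{l:push} gives (i) or (ii).

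Otherwise $D$ is white, and all its black neighbors on the side facing $C$ lie on $C$. If $D$ has a white edge leading to this side, apply Lemma \ref{l:push} to that edge. The path $P$ starts on $C$, so both $D$ and $C$ are destroyed and (i) holds. If not, all neighbors of $D$ on this side lie on $C$. As $C$ is induced, the faces incident with $D$ fill the annulus, and (iii) holds. \ep

\subsection{Sweeps}

A tight pair is moved as a whole, by a procedure that we call a \emph{sweep}. Step $i=0,1,\dots$ starts with a reduced coloring and a tight pair $(C_i,D_i)$. Let $S_i$ be the side of $D_i$ not containing $C_i$, and say that $D_i$ is white. A \emph{success} ends the sweep, with $\beta$ decreased by 2.

\emph{Case 1: $S_i$ contains a monochromatic cycle.} Choose one, $E$, that is not separated from $D_i$ by another, and apply Lemma \ref{l:app} to $(D_i,E)$. Outcome (i) is a success. In outcome (iii), continue with the pair $(D_i,E)$. In outcome (ii), let $x_i$ be the vertex of the push, and advance as described below.

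\emph{Case 2: $S_i$ contains no monochromatic cycle, and $D_i$ has a resonant vertex $x_i$.} By tightness, its third white edge leads into $S_i$. So Lemma \ref{l:push}(a) applies, and we advance.

\emph{Case 3: neither holds.} By \eqref{eq:dual}, $S_i$ induces a black tree, and all its vertices have neighbors on $D_i$. If none of them is resonant, the sweep ends and is \emph{blocked}. Otherwise flip a resonant $v\in S_i$. Its white neighbors $u_1,u_2,u_3$ lie on $D_i$ and become resonant. Flip $u_1$, which is a reducing flip. In place of $D_i$ there is now a white cycle through $v,u_2,u_3$. The neighbor $z$ of $u_1$ on $C_i$ has become resonant. For the edge $zu_1$, the path $P$ of Lemma \ref{l:push} can be taken to be $D_i-u_1$, and it meets the new cycle. Two more flips destroy both cycles, which is a success.

\emph{Advancing.} Push $D_i$ at $x_i$, obtaining a black cycle $D'$. The only neighbor $z_i$ of $x_i$ on $C_i$ becomes resonant. For the edge $z_ix_i$ we have $P=D_i-x_i$, so we can push $C_i$ at $z_i$ and obtain $C'=D_i-x_i+z_i$. The edge $z_ix_i$ joins $C'$ to $D'$, so Lemma \ref{l:app} applies to $(C',D')$. Outcome (ii) is impossible, since this edge would force the push to be made at $z_i$ again. Outcome (i) is a success. In outcome (iii), continue with the pair $(C',D')$.

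Each step makes at most four flips, and at most two unless it is a success. The cycles $D_i$ are the \emph{layers} of the sweep.

\begin{lemma}\label{l:sweep}
Every sweep has the following properties.
\begin{enumerate}
\item[(a)] $S_{i+1}\subseteq S_i\subseteq S_{i+1}\cup D_{i+1}$, and no vertex of $S_{i+2}$ has a neighbor outside $S_i$. A vertex lies on at most two layers. Each of two consecutive layers lies within distance 1 of the other. Unless step $i\ge1$ is a success, it flips only vertices of $D_{i-1}\cup D_i$.
\item[(b)] In the initial coloring, each layer is monochromatic except for at most one vertex.
\item[(c)] If steps $j,\dots,k$ are made without success, then at the start of step $j$ the set $D_j\cup\dots\cup D_k$ contains at most $15(k-j+1)$ resonant vertices. If the sweep is blocked at step $k$, we may add $S_k$ to this set.
\item[(d)] If a connected set $Y$ meets all monochromatic cycles before a successful sweep, then it does so afterwards.
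\end{enumerate}
\end{lemma}

Proof. We have $D_{i+1}\subseteq S_i\cup\{x_i\}$ and $C_{i+1}\subseteq D_i\cup\{z_i\}$, and no vertex of $S_i$ is flipped before step $i$. Consecutive pushes are made at different vertices, so $x_{i+1}\ne x_i$ and $z_{i+1}\ne z_i$. Together with tightness, this gives (a) and (b).

If step $i$ is not a success, then $D_i$ has no resonant vertex other than $x_i$ at the start of this step. Indeed, such a vertex would lie on $C_{i+1}$ and have a neighbor of its own color ahead, contrary to tightness. A step changes the resonance of at most 14 vertices, so (c) follows.

A cycle of a pair formed in Case 1 meets $C_0$ or separates it from $E$, or is $E$ itself. Since $Y$ meets both $C_0$ and $E$, it meets this cycle. Once Case 1 stops applying, it never applies again, and the success destroys both cycles of the current pair. This proves (d). \ep

Call a reduced coloring \emph{layered} if it has a tight pair $(C,D)$ with blocked sweeps from both $(C,D)$ and $(D,C)$. Suppose that these sweeps have $t$ layers in total. Every monochromatic cycle is one of the layers, and every vertex is within distance 1 of a layer. By Lemma \ref{l:sweep},
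\begin{equation}\label{eq:lay}
\beta\le t,\qquad \text{at most $15t$ vertices are resonant},\qquad t=O(\diam T).
\end{equation}

\subsection{The general procedure}

\begin{lemma}\label{l:proc}
Consider a coloring with $\beta$ even, and a connected set $Y$ of vertices meeting all its monochromatic cycles. Using at most $\beta\le2|Y|$ successful sweeps and $O(|Y|)$ other flips, it can be transformed into a Hamiltonian or a layered coloring.
\end{lemma}

Proof. We have $\beta\le2|Y|$, since deleting $Y$ from the subcubic graph of monochromatic edges leaves a forest. First make reducing flips until the coloring is reduced. While $\beta\ge2$, choose $u\in Y$ such that $Y-u$ is connected. If $Y-u$ meets all monochromatic cycles, delete $u$ from $Y$.

Otherwise exactly one of these cycles, $C$, misses $Y-u$. All the others lie on the same side of $C$ as $Y-u$. Choose one of them, $D$, that is not separated from $C$ by another, and apply Lemma \ref{l:app}. In outcome (i), $\beta$ decreases by 2. In outcome (iii), either the coloring is layered or a sweep decreases $\beta$ by 2, and Lemma \ref{l:sweep}(d) applies.

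In outcome (ii), push $C$ at $x$. If the new cycle misses $Y-u$, then it separates $Y-u$ from $C-x$. As $u$ has a neighbor in $Y-u$, this forces $u=x$. So $Y$ still meets every monochromatic cycle. We repeat with the same $u$; the next push cannot be made at $u$. Thus after at most two pushes $\beta$ or $|Y|$ decreases, or the procedure ends. \ep

\section{Proof of Theorem \ref{th:wide}: Wide triangulations}\label{sec:wide}

All implicit constants in this section are independent of $K$, which is chosen last.

\subsection{Phase 1: Impose a periodic pattern}

Define the \emph{pattern} $h_0$ on $\Lambda$ by
$$h_0(ia+jb)=0,2,1,3,2,1\quad\text{for}\quad 2i+j\equiv0,1,2,3,4,5\pmod6,$$
respectively. Its increments along directed edges are $1$ and $-2$, so it is a height function. The vertices with residues 0 and 1 form infinite monochromatic paths, to which those with residue 4 are attached as leaves. The same holds for the residues 2, 3 and 5. So the pattern has no monochromatic cycle, and its resonant vertices are those with $3\mid 2i+j$.

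Let $\tau$ be the union of shortest paths joining all pairs of small vertices, one path for each pair. Let $Y_r$ be the set of vertices within distance $r$ of $\tau$. Each face of the connected plane graph $\tau$ is a flat open disc, so it has a developing map to $\Lambda$. We use these maps to pull back $h_0$ and the directions of the edges. On each disc, the function
$$f(v)=\min\bigl\{h_0(v),\ \max\{0,\dist(v,\tau)-2\}\bigr\}$$
is feasible. Put $\xi(uv)=1/3$ if $u,v\in Y_2$, and $\xi(uv)=(1+f(u)-f(v))/3$ for any other edge, directed from $u$ to $v$. Then $\xi\ge0$, and the weights on each face of $T$ add up to 1.

It suffices to check Edmonds' condition for cuts of $G$ with connected sides, that is, for odd cycles of $T$. If such a cycle avoids $\tau$, then one of its sides is a bipartite subgraph of $G$ of odd order. The weight leaving it is at least the difference between the sizes of its two classes, hence at least 1. A triangle meeting $\tau$ has weight 1. A longer odd cycle meeting $\tau$ has four edges within $Y_2$, so its weight is at least $4/3$.

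Thus $\xi$ is a convex combination of perfect matchings. Let $\mathcal M$ be the set of perfect matchings contained in its support. Outside $Y_4$ we have $f=h_0$, so all of them agree with the pattern there. In particular, $Y_4$ meets all their monochromatic cycles.

\subsection{Phase 2: Fix the parity}

\begin{lemma}\label{l:even}
There is an absolute constant $r$ such that some coloring with $\beta$ even has the same monochromatic edges as the pattern outside $Y_r$.
\end{lemma}

Proof. Suppose that some vertex $v$ has degree 4. Its edges have total weight $4/3$, so some matching in $\mathcal M$ contains two of them. The neighbors of $v$ then alternate in color. Recoloring $v$ changes the parity of $\beta$ by Lemma \ref{l:par}, and we are done.

So assume that there are twelve small vertices, all of degree 5. Then $T$ has no separating triangle \cite{D}. We will find a set on which the two colors can be exchanged, and a matching for which this exchange changes the parity.

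\emph{Choice of a group of small vertices.} Let $s$ be a large absolute constant. For $\rho\ge1$, put
$$r_1=\rho+500s^2,\qquad r_2=r_1+2s,\qquad \rho'=1000r_2^2.$$
There are 66 distances between small vertices. Iterating $\rho\mapsto\rho'$, we find a bounded $\rho$ such that none of them lies in $(\rho,\rho']$. The small vertices then split into clusters of diameter at most $\rho$. No cluster has seven or more members, since slitting the sphere along a short tree through them would bound $N$ by \eqref{eq:iso}.

If some cluster has even size, let $U$ be this cluster and let $\gamma$ be one of its vertices. Otherwise there are at least three clusters. In that case let $\gamma\subseteq\tau$ be a shortest path between two closest clusters, and let $U$ be their union. In both cases $|U|$ is even, $0<|U|<12$, and $U$ lies within distance $\rho$ of $\gamma$. All other small vertices are at distance more than $\rho'/2$ from $\gamma$; we call them \emph{far}.

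\emph{Directing the edges around it.} Let $Z=\{v:\rho<\dist(v,\gamma)\le r_2\}$. A cycle in $Z$ does not separate two vertices of $U$. By joining its vertices to $\gamma$ along shortest paths, we write it as a sum modulo 2 of cycles of length at most $4r_2+2$, all within distance $r_2$ of $\gamma$. Since $T$ is $K$-wide, each of these has a side within distance $\rho'/2$ of $\gamma$. So none of them separates two far vertices, and neither does their sum. Hence every cycle in $Z$ has an even number of small vertices on each side. We can therefore direct the edges in $Z$ so that every face is a directed triangle.

\emph{Ascending paths are short.} Take a coloring given by any matching in $\mathcal M$, and a vertex $v$ with $\dist(v,\gamma)=r_1$. The ball of radius $2s$ about $v$ is a copy of a ball in $\Lambda$. Otherwise it would contain a cycle of length at most $4s+1$ with nontrivial holonomy, and so with small vertices on both sides. This is impossible, as $T$ is $K$-wide and no small vertex is closer than $500s^2$ to $v$. Since $\tau$ consists of 66 shortest paths, $Y_4$ has only $O(s)$ vertices in the ball.

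Suppose that an ascending path of length $s$ leads from $v$ to $u$, so that $h(u)-h(v)=s$. A shortest lattice path from $v$ to $u$ uses at most two of the three edge directions. Its first $\lfloor s/10\rfloor$ translates in the third direction are disjoint, so one of them has $O(1)$ vertices in $Y_4$. Along this translate $h$ varies by $O(1)$, because $h_0$ is bounded. Hence $s\le 4s/10+O(1)$, which is false for large $s$.

Let $W$ consist of the vertices within distance $r_1$ of $\gamma$, and of all vertices reached by ascending paths starting at distance exactly $r_1$. Then $W\subseteq Y_{r_1+s}$, and the small vertices in $W$ are those of $U$. A face with vertices both in and outside $W$ has a directed edge leaving $W$, and this edge is monochromatic. Therefore exchanging the colors on $W$ gives a coloring. By Lemma \ref{l:par}, the exchange changes $\beta$ by $|U|/2+k$ modulo 2, where $k$ is the number of black vertices in $U$.

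\emph{Choice of the matching.} It remains to show that $k$ takes both parities on $\mathcal M$. Let $J$ be a set of edges of $T$ whose odd-degree vertices are exactly those of $U$. For $M\in\mathcal M$ we have $k\equiv|J\setminus M|\pmod2$.

Take $u\in U$ and a far vertex $u'$. Consider a closed walk in $G$ that goes around the pentagon $u$, follows $\tau$ to the pentagon $u'$, goes around it, and returns the same way. It has even length. Adding $+1$ and $-1$ alternately along it gives an integer vector $\eta$, supported within $Y_2$, with sum zero at each vertex of $G$. Its odd entries are on the edges of $T$ at $u$ and $u'$, so $\eta(J)$ is odd.

The verification in Phase 1 applies equally to $\xi\pm\varepsilon\eta$ for small $\varepsilon>0$. So $\eta$ lies in the linear span of $\mathcal M$. By Lov\'asz's theorem, on each component of the support of $\xi$ it is an integer combination of perfect matchings, and the coefficients add up to zero. If $|J\cap M|$ had constant parity on $\mathcal M$, then $\eta(J)$ would be even, a contradiction. \ep

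\subsection{Phase 3: Remove the cycles}

Apply Lemma \ref{l:proc} to the coloring of Lemma \ref{l:even}, with $Y=Y_r$. By Lemma \ref{l:dich}, $|Y|=O(\diam T)=O(N/K)$. Call a ball of radius 100 \emph{intact} if it avoids $Y$ and none of its vertices has been flipped so far. An intact ball is a copy of a ball of the pattern, so it has more than 9000 resonant vertices. A single flip spoils $O(1)$ intact balls.

We claim that a whole sweep also spoils only $O(1)$ of them. Let $Q$ be intact at the start of a sweep and spoiled before its last step. Let $j$ be the first index with $Q\not\subseteq S_j$. Then $Q$ is still intact at the start of step $j$. By Lemma \ref{l:sweep}(a), $Q$ is disjoint from $S_{j+400}$, so it is spoiled by step $j+403$ at the latest. If $j\ge1$ and step $j+400$ were made without success, then $Q\subseteq D_j\cup\dots\cup D_{j+400}$. This contradicts Lemma \ref{l:sweep}(c), as $15\cdot401<9000$. So only the first 500 and the last 500 steps can spoil intact balls, and the claim follows.

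Hence all but $O(N/K)$ of the $N$ balls are intact at the end. For large $K$, the final coloring has $\Omega(N)$ resonant vertices. By \eqref{eq:lay}, a layered coloring has only $O(N/K)$. So the final coloring is Hamiltonian. \ep

\section{Proof of Theorem \ref{th:tube}: Nanotubes}\label{sec:tube}

Implicit constants now depend on $p$, $q$ and the caps. We have $p+q\ge4$, since a long $(2,1)$-nanotube contains $P_9^3$ and is excluded by Lemma \ref{l:helix}. Edges of the tube are called $a$-, $b$- or $e$-edges according to their direction.

\subsection{Phase 1: Color the caps}

On the universal cover of the tube, a height function satisfies $h(v+w)=h(v)+\varphi$ for a constant $\varphi$, the \emph{flux}. If a ring has $k_a$ bichromatic $a$-edges and $k_b$ bichromatic $b$-edges, then $k_a+k_b$ is even and
\begin{equation}\label{eq:flux}
\varphi=2(q-p)+3(k_a-k_b)\equiv2(q-p)\pmod 6.
\end{equation}
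This formula also defines the flux of a coloring of a cap. Such a coloring extends along the tube by making all $e$-edges bichromatic.

\begin{lemma}\label{l:caps}
There is $\varphi$ with $|\varphi|\le4$, and with $|\varphi|=2$ if $\{p,q\}=\{1,3\}$, such that both caps have colorings of flux $\varphi$. Moreover, one cap has two such colorings whose black curvatures differ by 2 modulo 4.
\end{lemma}

Proof. The constant weighting $1/3$ is a convex combination of perfect matchings, and their average flux is 0. So each cap has colorings of nonnegative and of nonpositive flux. Within the cap, the two matchings differ by disjoint alternating cycles and paths. Switching one of these changes the flux by 0 or $\pm6$. Hence each cap admits every flux $\varphi\equiv2(q-p)\pmod6$ with $|\varphi|<6$.

Suppose first that $\{p,q\}\ne\{1,3\}$, and choose such a $\varphi$ in $\{0,4,-4\}$. Let $\mu$ be the black curvature of a cap. The number of faces of the cap has the parity of $p+q$, so the number of its bichromatic edges has the parity of $p+q+(k_a+k_b)/2$. This is also the parity of the number of black vertices of odd degree in the cap. On the boundary, only the two ends of the path of $a$-edges have odd degree, and they contribute $k_a$ modulo 2. Therefore
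$$\mu\equiv p+q+\tfrac12(k_a+k_b)+k_a\equiv\varphi/2\equiv0\pmod2.$$
Exchanging the two colors replaces $\mu$ by $6-\mu\equiv\mu+2\pmod4$, as required.

By symmetry, it remains to treat $(p,q)=(3,1)$, for which we take $\varphi=2$. The vertices of the tube can be labeled by integers so that $a$-, $b$- and $e$-edges join labels differing by 1, 3 and 4. Continue the tube as far as possible into one cap, and let it end with the cycle $0123$. The vertex 3 has neighbors $0,2,4,6,7$. A sixth neighbor would be adjacent to 0 and 2. It would either continue the tube as $-1$, or be the vertex 1 and leave 0 with degree 3. So $023$ is a face.

If $012$ were not a face, then 2 would have exactly one neighbor $y$ inside it. The vertices 0 and 1 would then have room for only one more neighbor each, so $y$ or a vertex inside $01y$ would have degree 3. Hence $012$ is a face. Color $0,3$ black and $1,2$ white, and color $i+4$ opposite to $i$. The flux is 2. The neighbors $0,2,5,4$ of the vertex 1 alternate in color, so recoloring 1 gives the second coloring. \ep

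\subsection{Phase 2: Color the tube}

Exchanging $a$ and $b$ exchanges $p$ and $q$ and changes the sign of $\varphi$. So we may assume that $\varphi\le p-q$. By Lemma \ref{l:caps},
\begin{equation}\label{eq:range}
-2p-q<\varphi<p+2q,\qquad \varphi+2p+4q>6.
\end{equation}
Let $\ell_0,\ell_1$ be the linear functions with $\ell_0(w)=\ell_1(w)=\varphi$, $\ell_0(e)=1$ and $\ell_1(-b)=1$. Then
$$\ell_0(a)=\frac{\varphi-q}{p+q}<1,\quad \ell_0(-b)=\frac{-\varphi-p}{p+q}<1,\quad \ell_1(a)=\frac{\varphi+q}{p}\le1,\quad \ell_1(e)<1.$$
So both are feasible, and their average has all increments strictly below 1. The function $\theta=\ell_0-\ell_1$ is a coordinate along the tube. It increases in the directions $e$, $b$ and $-a$.

For a coloring of flux $\varphi$, the functions $h-\ell_0$ and $h-\ell_1$ are defined on the tube itself. We use four observations about such colorings.

\begin{enumerate}
\item[(O1)] Neither function decreases along an ascending walk, and their sum strictly increases. So the walk repeats no vertex.

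\item[(O2)] In the direction $b$, the function $h-\ell_1$ increases by 3 at monochromatic edges and is constant otherwise. So the number of monochromatic $b$-edges in a stretch is proportional, up to $O(1)$, to the increase of $h-\ell_1$ from left to right. Likewise, the number of monochromatic $e$-edges is proportional, up to $O(1)$, to the decrease of $h-\ell_0$.

\item[(O3)] In a stretch without monochromatic $b$-edges, the monochromatic edges form paths with steps $e$ and $-a$. These paths cross the stretch, alternate in color, and meet each ring in one run. By \eqref{eq:flux} there are $(\varphi+2p+4q)/3$ of them. By \eqref{eq:range}, there are at least two of each color.

\item[(O4)] In a stretch without monochromatic $e$-edges, the monochromatic edges form curves with steps $a$ and $b$. In $p+q$ steps such a curve returns to its initial line in the direction $e$. If it has made $p'$ steps $a$ and $q'$ steps $b$, then it has moved by $w+(q'-q)e$, and comparing heights gives $\varphi=2(q'-p')-(q'-q)=2(q-p)+3(q'-q)$. So the curves are cycles of length $p+q$ if $\varphi=2(q-p)$, and they never close otherwise.
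\end{enumerate}

Put $L=\lfloor N^{1/10}\rfloor$ and $\lambda=\lfloor N^{2/3}\rfloor$. Let $f=\ell_1+\psi(\theta)$, where $\psi$ is continuous and piecewise linear with the following slopes: $1/2$ on a sufficiently long bounded stretch at each end, $1$ on $L$ evenly spaced \emph{marked} stretches of $\lambda$ rings each, and $0$ elsewhere. Each increment of $f$ is a convex combination of those of $\ell_0$ and $\ell_1$, so $f$ is feasible.

Extend a coloring of a cap from Lemma \ref{l:caps} along the tube. Choose its height function $h'$ so that its parity is the color, $h'(ia+jb)\equiv i-j\pmod3$, and $h'-f=O(1)$ on the boundary of the cap. Let $g\ge0$ be a function of $\theta$ that is at least $|h'-f|$ on this boundary and decreases to 0 within the end stretch, slowly enough for $f\pm g$ to be feasible. On the end stretch, replace $f$ by the median of $f-g$, $h'$ and $f+g$. Do the same for the other cap.

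Now round the value at $ia+jb$ down to an integer congruent to $i-j$ modulo 3. This preserves feasibility, and it preserves the period $\varphi$, since $\varphi\equiv p-q\pmod 3$. We obtain a coloring $\chi_0$ of $T$ that extends the colorings of both caps and has height function $f+O(1)$. By Lemmas \ref{l:par} and \ref{l:caps}, we can arrange that $\beta$ is even. Apart from $O(L)$ rings, the marked stretches have no monochromatic $e$-edges, and the rest of the tube has no monochromatic $b$-edges.

\subsection{Phase 3: Remove the cycles}

Apply Lemma \ref{l:proc} to $\chi_0$ with $Y=V(T)$. Let $\chi$ be the resulting coloring, $h$ its height function, and $m$ its number of resonant vertices.

The heights on the two end rings have changed by only $O(1)$. Indeed, the height function extends along a path of bounded length to a small vertex, and small vertices are never flipped. By (O2), $\chi$ has $\Theta(L\lambda)=o(N)$ monochromatic $b$-edges.

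\begin{lemma}\label{l:many}
The coloring $\chi$ satisfies $m+\beta=\Omega(L)$.
\end{lemma}

Proof. Suppose first that $\varphi=2(q-p)$. Cut the tube at every ring containing a resonant vertex, and at one ring meeting each monochromatic cycle of the tube. This gives at most $m+\beta+1$ pieces. Let $d$ be a large constant. In a piece with more than $d$ rings, start an ascending walk $d$ rings from the right end. By (O1) it leaves the piece. If it leaves on the right, then by (O1) and (O2) the last $d$ rings have $O(1)$ monochromatic $e$-edges, with a bound independent of $d$. They then contain a monochromatic cycle by (O4), which is impossible. So the walk leaves on the left, and the piece has $O(1)$ monochromatic $b$-edges. Consequently there are $\Omega(L\lambda)$ pieces.

Now let $\varphi\ne2(q-p)$. By (O3) and (O4), $\chi_0$ has $\beta=O(L)$. A sweep has $O(N)$ steps, so $O(LN)$ flips were made in total. If the height at some vertex has changed by $\delta$, then it has changed by at least $\delta/2$ at $\Omega(\delta)$ vertices, which takes $\Omega(\delta^2)$ flips. Hence
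$$|h-f|=O(\sqrt{LN})=o(\lambda).$$
Start an ascending walk at the right end of a marked stretch. Over the next $\lambda$ rings to the right, $f-\ell_0$ drops by $\Theta(\lambda)$. Over the next $\lambda$ rings to the left, $f-\ell_1$ drops by $\Theta(\lambda)$. By (O1) the walk crosses neither of these stretches, so it ends at a resonant vertex within them. Thus $m\ge L$. \ep

It remains to show that $\chi$ is not layered. Suppose that it is. By \eqref{eq:lay} and Lemma \ref{l:many}, it has $\Omega(L)$ layers. By Lemma \ref{l:sweep}(a), a ring meets at most $2(p+q)$ layers. It follows that no layer spans more than $10(p+q)$ rings, since otherwise $2(p+q)+1$ consecutive layers would meet its middle ring.

As there are only $o(N)$ monochromatic $b$-edges, some stretch of unbounded length has none. Take three layers inside this stretch, far from each other. A layer that winds around the tube meets all the paths in (O3). It then has two vertices of each color, contrary to Lemma \ref{l:sweep}(b). So the three layers bound pairwise disjoint discs. But the layers are nested, so one of the three separates the other two, a contradiction.

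Hence $\chi$ is Hamiltonian, and Lemma \ref{l:many} gives $m=\Omega(N^{1/10})$. This proves Theorem \ref{th:tube} and completes the proof of Theorem \ref{th:main}. \ep

\section{Concluding remarks}

A cubic graph has at most $2^{O(n)}$ Hamilton cycles, so Theorem \ref{th:main} is best possible up to the value of $c$. We have not computed this value. The one given by the proof is very small, because it must serve all nanotubes with $p+q\le K$. In particular, we do not improve the exponent $1/12$ obtained in \cite{KM} for half of the leapfrog fullerene graphs. It would be interesting to determine the smallest exponential growth rate among fullerene graphs.

\end{document}
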